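\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\Irr{{\rm Irr}}
\def\F{{\mathbb F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{On the minimal total degree of a finite $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $T(G)$ be the sum of the irreducible character degrees of a finite group
$G$. Breuer, H\'ethelyi, K\"ulshammer and Sz\H{o}ke proved the conjecture of
Heffernan and MacHale that $T(G) \geq p^{m+1}+p^{m+e}-p$ if $|G| = p^{2m+e}$,
where $p$ is a prime and $e \in \{0,1\}$. We determine the order of growth of
the optimal bound. For all $p$ and $n$ we construct a group $G$ of order $p^n$
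with $T(G) \leq 7p^{p+1}|G|^{1/2}$. Hence, for fixed $p$, the least total
degree of a group of order $p^n$ has order of magnitude exactly $p^{n/2}$.
We also strengthen the lower bound by a term which grows faster than linearly
in $n$.
\end{abstract}

\section{Introduction}

The total degree $T(G)$ of a finite group $G$ is the sum of the degrees of its
irreducible complex characters. The squares of these degrees add up to $|G|$,
so $T(G) \geq |G|^{1/2}$. We ask how close a group of prime power order can
come to this bound.

Let $p$ be a prime, and let $n = 2m+e$ with integers $m \geq 0$ and
$e \in \{0,1\}$. We write $T(p^n)$ for the least total degree of a group of
order $p^n$, and we put
\[
   h(p^n) := p^{m+1}+p^{m+e}-p .
\]
Heffernan and MacHale \cite{HM} conjectured that $T(p^n) \geq h(p^n)$. Breuer,
H\'ethelyi, K\"ulshammer and Sz\H{o}ke proved this in
\cite[Propositions~4.13 and~4.16]{BHKS}, and showed that every group $G$ of
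order $p^n$ satisfies
\begin{equation}\label{eq:t}
   T(G) = h(p^n) + t \cdot p(p-1)^2
\end{equation}
for some integer $t \geq 0$. Their model was P.~Hall's formula
\cite[Satz~V.15.2]{Huppert} for the class number,
\begin{equation}\label{eq:s}
   k(G) = p^e + m(p^2-1) + s \cdot (p^2-1)(p-1)
\end{equation}
with an integer $s \geq 0$. They also showed that $t \geq 1$ for $n > p+2$
\cite[Remark~4.17]{BHKS}, and computed $T(p^n)$ for some small orders. This
leaves open how fast $T(p^n)$ grows with $n$. For the class number, the main
term in \eqref{eq:s} has the wrong order of magnitude: Jaikin-Zapirain
\cite{JZ} proved that $k(G)/n$ tends to infinity with $n$.

In Section~\ref{sect:lower} we express $s$ and $t$ through the same
nonnegative integers (Proposition~\ref{prop:formula}). Together with
Jaikin-Zapirain's theorem this gives
\[
   T(p^n) \geq h(p^n) + c\,\frac{n\log n}{\log\log n}
\]
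for an absolute constant $c>0$ and all $n$ which are large in terms of $p$
(Theorem~\ref{thm:lower}).

In Sections~\ref{sect:units} and~\ref{sect:upper} we prove the main result,
Theorem~\ref{thm:main}. It states that
\[
   T(p^n) \leq 7p^{p+1}\cdot p^{n/2} \leq 7p^{p+1}\cdot h(p^n)
\]
for all $p$ and $n$. Thus the total degree behaves differently from the class
number: no lower bound for $T(p^n)$ can exceed $h(p^n)$ by more than a factor
depending only on $p$. We are not aware of an earlier upper bound of this
order. We do not determine the best factor (see Remark~\ref{rem:open}).

Our groups are semidirect products $\Irr(A) \rtimes H$, where $H$ has a large
regular orbit on the abelian group $A$. Related products are used to construct
groups of central type \cite{EG,BG}. The obvious choice
$A = \F_p[x]/(x^\ell)$, $H = 1+xA$ gives order $p^{2\ell-1}$ and total degree
$(1+\ell(p-1))p^{\ell-1}$. This is too large by a factor of about $\ell/2$,
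because all point stabilizers are abelian. We therefore replace the power
series ring by the maximal order of a division algebra of degree $p$, and we
twist the multiplication of its principal units by a homomorphism into a group
of automorphisms. Twisting of this kind goes back to Dickson's near-fields
\cite{Dickson} and is familiar in the theory of skew braces
\cite{BNY,Caranti,Koch}. The point here is the choice of the homomorphism. It
sends units very close to $1$ to automorphisms far from the identity, and this
makes the stabilizers strongly nonabelian without shortening any orbit.

We follow \cite{Isaacs} for character theory. If $N$ is a normal subgroup of
$G$ and $\beta \in \Irr(N)$, then $G_\beta$ is the inertia group of $\beta$,
and $T(G_\beta|\beta)$ is the sum of the degrees of the irreducible characters
of $G_\beta$ lying over $\beta$. Logarithms are to base $2$.

\section{The total degree and the class number}\label{sect:lower}

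We begin with a common refinement of \eqref{eq:t} and \eqref{eq:s}.
Divisibility arguments of the kind used here are classical in connection with
Hall's formula (cf.~\cite{Mann}), and the Galois argument also occurs in
\cite{BHKS}.

\begin{prop}\label{prop:formula}
Let $G$ be a group of order $p^n = p^{2m+e}$, and define $t$ and $s$ by
\eqref{eq:t} and \eqref{eq:s}. Then there are nonnegative integers
$s_0,\ldots,s_{m-1}$ such that
\[
   s = \sum_{i=0}^{m-1} s_i \qquad\text{and}\qquad
   t = \sum_{i=0}^{m-1} s_i\,p^i .
\]
\end{prop}

\begin{proof}
We may assume that $m \geq 1$. Let $a_i$ be the number of irreducible
characters of degree $p^i$, so that $a_i = 0$ for $i>m$. Put
$S_i := \sum_{j \leq i} a_jp^{2j}$. For $0 \leq i<m$, both $p^n$ and $p^n-S_i$
are divisible by $p^{2i+2}$. Hence $u_i := S_i/p^{2i+2}$ is a positive integer.

Let $\chi$ be a nonprincipal irreducible character. Since $G/\ker\chi$ has a
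central element of order $p$, some value of $\chi$ is $\chi(1)$ times a
primitive $p$-th root of unity. So the subgroup of order $p-1$ in the Galois
group of the $p^n$-th cyclotomic field permutes the nonprincipal irreducible
characters in orbits of length $p-1$. It follows that
$u_i \equiv S_i \equiv 1 \pmod{p-1}$, and we can write $u_i = 1+(p-1)s_i$ with
an integer $s_i \geq 0$.

With $u_{-1} := 0$ we have $a_i = p^2u_i-u_{i-1}$ for $0 \leq i<m$, and
$a_m = p^e-u_{m-1}$. Therefore
\[
   \sum_{i=0}^m a_iX^i
   = p^eX^m + (p^2-X)\sum_{i=0}^{m-1}\bigl(1+(p-1)s_i\bigr)X^i .
\]
The substitutions $X=1$ and $X=p$ give the formulas for $s$ and $t$.
\end{proof}

\begin{cor}\label{cor:ts}
In the situation of Proposition~\ref{prop:formula} we have $t \geq s$ and
$t \equiv s \pmod{p-1}$, and $t=0$ if and only if $s=0$. In particular,
\[
   T(G) \geq h(p^n) + \frac{p}{p+1}\bigl(k(G)-p^e-m(p^2-1)\bigr).
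\]
\end{cor}

The congruence sharpens $2t \equiv 2s \pmod{p-1}$, which was found in
\cite[Remark~4.18]{BHKS}. The inequality lets us transfer lower bounds from
$k(G)$ to $T(G)$. We use the main theorem of \cite{JZ}: there is an absolute
constant $C>0$ such that every finite nilpotent group $G$ of sufficiently
large order satisfies
\begin{equation}\label{eq:JZ}
   k(G) > C\,\frac{\log\log|G|}{\log\log\log|G|}\,\log|G| .
\end{equation}

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ such that, for every prime $p$ and all
$n \geq n_0(p)$,
\[
   T(p^n) \geq h(p^n) + c\,\frac{n\log n}{\log\log n}.
\]
\end{thm}

\begin{proof}
Let $|G| = p^n$ with $n$ large. Since $\log|G| \geq n$, inequality
\eqref{eq:JZ} gives $k(G) > Cn\log n/\log\log n$. On the other hand,
$p^e+m(p^2-1)$ is linear in $n$, and $p/(p+1) \geq 2/3$. So the assertion
follows from Corollary~\ref{cor:ts}, with $c = C/2$.
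\end{proof}

\section{A twisted group of units}\label{sect:units}

For the rest of the paper we fix a prime $p$ and put $q := p^p$ and
$F := \F_q$. The automorphism $\sigma\colon a \mapsto a^p$ of $F$ has order
$p$. Let $D$ be the division ring of skew Laurent series
$\sum_{i \geq i_0} a_i\pi^i$ with $a_i \in F$ and $\pi a = \sigma(a)\pi$. For
$0 \neq x \in D$, let $v(x)$ be the least exponent occurring in $x$, so that
$v(xy) = v(x)+v(y)$. We put $v(0) := \infty$ and
$R := \{x \in D : v(x) \geq 0\}$. The element $z := \pi^p$ is central in $D$.
For $i \geq 1$, the set $U_i := 1+\pi^iR$ is a normal subgroup of $D^\times$,
and $[U_i:U_{i+1}] = q$.

We need a supply of homomorphisms defined on $U_1$, and a supply of
automorphisms of $D$. The homomorphisms come from the reduced norm.

\begin{lem}\label{lem:nu}
Let $r$ be a positive integer not divisible by $p$. Then there is a
homomorphism $\nu_r\colon U_1 \to (\F_p,+)$ which vanishes on
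$U_1 \cap (D^\times)'$ and on $U_{pr+1}$, but not on $U_{pr}$.
\end{lem}

\begin{proof}
The elements $1,\pi,\ldots,\pi^{p-1}$ form a basis of $D$ as a right vector
space over the field $F((z))$. For $x \in D$ write
$x\pi^j = \sum_i \pi^ix_{ij}$ with $x_{ij} \in F((z))$, and put
$N(x) := \det(x_{ij})$. Then $N$ is multiplicative. Conjugation by $\pi$ fixes
the basis and acts on $F((z))$ by applying $\sigma$ to the coefficients. Hence
$N(x) = N(\pi x\pi^{-1}) = \sigma(N(x))$, that is, $N(x) \in \F_p((z))$.

For fixed $j$, the nonzero summands $\pi^ix_{ij}$ have distinct values modulo
$p$. Therefore $v(x_{ij}) \geq v(x)+j-i$. If $v(x) \geq 1$, it follows that
every nonempty principal minor of $(x_{ij})$ has value at least $v(x)$. Since
$N(1+x)-1$ is the sum of these minors, we get
$N(U_i) \subseteq U_i \cap \F_p[[z]]$ for all $i \geq 1$.

For $u \in U_1$ put $f := N(u)$, and let $\nu_r(u)$ be the coefficient of
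$z^r$ in $zf'/f$, where $f' = df/dz$. Then $\nu_r$ is a homomorphism. It
vanishes on $U_1 \cap (D^\times)'$, because $N$ has commutative image. If
$f \equiv 1+cz^r \pmod{z^{r+1}}$, then $\nu_r(u) = rc$. In particular, $\nu_r$
vanishes on $U_{pr+1}$. Finally, for $a \in F$ we have
\[
   N(1+az^r) = \prod_{i=0}^{p-1}\bigl(1+\sigma^{-i}(a)z^r\bigr)
   \equiv 1+{\rm Tr}_{F/\F_p}(a)\,z^r \pmod{z^{r+1}} .
\]
So $\nu_r(1+az^r) \neq 0$ whenever $a$ has nonzero trace.
\end{proof}

Let $b_1<b_2<\cdots$ be the positive integers not divisible by $p$. Note that
$b_i \leq 2i-1$. Put $w_i := 1+\pi^{b_i}$, and let $\alpha_i$ be the
automorphism $x \mapsto w_ixw_i^{-1}$ of $D$. For $d \geq 0$ we set
$E_d := \langle\alpha_1,\ldots,\alpha_d\rangle$. These groups preserve $v$.

\begin{lem}\label{lem:fix}
The group $E_d$ is elementary abelian of order $p^d$. If
$1 \neq \alpha \in E_d$ and $2d-1 \leq j<\ell$, then $\alpha$ has at most
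\[
   q^j\,p^{-(p-1)(j-2d+1)}
\]
fixed points on $\pi^{\ell-j}R/\pi^\ell R$.
\end{lem}

\begin{proof}
The $w_i$ commute with each other, and $w_i^p = 1+z^{b_i}$ is central. So
$E_d$ is elementary abelian. Let $w = w_1^{c_1}\cdots w_d^{c_d}$ with
$0 \leq c_i<p$, not all zero, and let $\alpha$ be conjugation by $w$. Then
$w \equiv 1+c\pi^b \pmod{\pi^{b+1}R}$, where $c \in \F_p^\times$ and
$b \in \{b_1,\ldots,b_d\}$. For $y \equiv a\pi^i \pmod{\pi^{i+1}R}$ with
$a \in F$ we obtain
\begin{equation}\label{eq:lead}
   \alpha(y)-y = (wy-yw)w^{-1} \equiv c\bigl(\sigma^b(a)-a\bigr)\pi^{i+b}
   \pmod{\pi^{i+b+1}R}.
\end{equation}
As $p \nmid b$, the fixed field of $\sigma^b$ is $\F_p$. In particular
$\alpha \neq 1$, and so $|E_d| = p^d$.

Let $C$ be the group of fixed points of $\alpha$ on
$\pi^{\ell-j}R/\pi^\ell R$. For $\ell-j \leq i<\ell$, let $C_i \subseteq F$
consist of the coefficients of $\pi^i$ in the elements of
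$C \cap (\pi^iR/\pi^\ell R)$. Then $|C| = \prod_i|C_i|$. By \eqref{eq:lead} we
have $C_i \subseteq \F_p$ if $i+b<\ell$. This condition holds for
$j-b \geq j-2d+1$ of the $j$ indices $i$, and each of them saves a factor
$q/p = p^{p-1}$ in the trivial bound $q^j$.
\end{proof}

Now we fix an integer $\ell \geq 1$ and put
$\kappa := \lfloor \ell/(4p) \rfloor$. Among any $2p$ consecutive integers
there is a multiple of $p$ which is not a multiple of $p^2$. So for
$i = 1,\ldots,\kappa$ we can choose a positive integer $r_i$ with
\[
   p \nmid r_i \qquad\text{and}\qquad
   \ell-2pi \leq pr_i < \ell-2p(i-1).
\]
Note that the $r_i$ decrease, whereas the $b_i$ increase. We define a
homomorphism
\[
   \phi\colon U_1 \to E_\kappa, \qquad
   \phi(u) := \prod_{i=1}^{\kappa}\alpha_i^{\,\nu_{r_i}(u)} .
\]
By Lemma~\ref{lem:nu}, $\phi$ is trivial on $U_1 \cap (D^\times)'$. In
particular, it is invariant under conjugation by $D^\times$, and hence under
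$E_\kappa$. Moreover,
\begin{equation}\label{eq:image}
   \phi(U_{\ell-2pd}) = E_d \qquad (d = 0,1,\ldots,\kappa).
\end{equation}
Indeed, $\nu_{r_i}$ vanishes on $U_{\ell-2pd}$ for $i>d$, which gives one
inclusion. For $i \leq d$ we have $U_{pr_i} \leq U_{\ell-2pd}$, and
$\phi(U_{pr_i})$ is contained in $E_i$ but not in $E_{i-1}$. This gives the
other inclusion.

Consider the semidirect product $\Gamma := D^\times \rtimes E_\kappa$, with
multiplication $(x,\alpha)(y,\beta) = (x\alpha(y),\alpha\beta)$. We identify
$x \in D^\times$ with $(x,1)$. The group $\Gamma$ acts on the additive group
of $D$ by $(x,\alpha)\cdot y := x\alpha(y)$. For $1 \leq i \leq \ell$ we put
\[
   H_i := \{(u,\phi(u)) : u \in U_i\}.
\]
This is the kernel of the homomorphism $U_i \rtimes E_\kappa \to E_\kappa$,
$(u,\alpha) \mapsto \phi(u)\alpha^{-1}$, so it is a subgroup of $\Gamma$. By
\eqref{eq:image} we have $H_\ell = U_\ell$, which is normal in $\Gamma$. The
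cosets of $H_\ell$ in $H_i$ correspond bijectively to the cosets of $U_\ell$
in $U_i$. Thus the groups $K_j := H_{\ell-j}/H_\ell$ form a chain
\[
   1 = K_0 < K_1 < \cdots < K_{\ell-1} =: H, \qquad |K_j| = q^j .
\]
The group $H_1$ acts on the additive group $A := R/\pi^\ell R$, and $H_\ell$
acts trivially. So $H$ acts on $A$.

\begin{prop}\label{prop:stab}
Let $x \in R$ with $v(x) = j<\ell$. Then the stabilizer of $x+\pi^\ell R$ in
$H$ is isomorphic to $K_j$.
\end{prop}

\begin{proof}
Let $g = (u,\alpha) \in H_1$. In $\Gamma$ we have
\[
   xgx^{-1} = \bigl(xux^{-1}\cdot x\alpha(x)^{-1},\ \alpha\bigr).
\]
Since $\alpha$ is conjugation by some $w \in U_1$, the element
$x\alpha(x)^{-1} = xwx^{-1}w^{-1}$ lies in $U_1 \cap (D^\times)'$. So $\phi$
maps the first component to $\phi(u) = \alpha$, and $xgx^{-1} \in H_1$. The
same applies to $x^{-1}$. Hence conjugation by $x$ is an automorphism of
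$H_1$, and it induces an automorphism of $H$.

Now $(xgx^{-1})\cdot x = x\,(g\cdot 1) = xu$. This is congruent to $x$ modulo
$\pi^\ell R$ if and only if $u \in U_{\ell-j}$. So the stabilizer of
$x+\pi^\ell R$ is $xK_jx^{-1}$.
\end{proof}

\section{Groups of nearly minimal total degree}\label{sect:upper}

We first collect three standard facts about total degrees.

\begin{lem}\label{lem:clifford}
Let $G$ be a finite group.

\noindent (i) If $L \leq G$, then $T(G)/|G| \leq T(L)/|L|$.

\noindent (ii) If $B$ is an abelian normal subgroup of $G$, then
$T(G) \leq \sum_{gB \in G/B}|C_B(g)|$.

\noindent (iii) If $G$ acts by automorphisms on a finite abelian group $V$,
then $T(\Irr(V) \rtimes G) = \sum_{y \in V}T(C_G(y))$.
\end{lem}

\begin{proof}
(i) Every irreducible character of $G$ is a constituent of $\theta^G$ for some
$\theta \in \Irr(L)$. Hence $T(G) \leq [G:L]\,T(L)$.

(ii) The Clifford correspondence gives
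\begin{equation}\label{eq:clifford}
   T(G) = \sum_{\beta \in \Irr(B)}T(G_\beta|\beta)
\end{equation}
(cf.~\cite[Proposition~4.1]{BHKS}). Each summand is at most
$\beta^{G_\beta}(1) = [G_\beta:B]$. So $T(G)$ is at most the number of pairs
$(gB,\beta)$ with $\beta^g = \beta$. It remains to note that $g$ fixes exactly
$|C_B(g)|$ linear characters of $B$.

(iii) We apply \eqref{eq:clifford} to $\Irr(V) \rtimes G$ and its normal
subgroup $\Irr(V)$, whose character group we identify with $V$. The character
$y \in V$ has inertia group $\Irr(V) \rtimes C_G(y)$, and it extends to this
group. By Gallagher's theorem \cite[Corollary~6.17]{Isaacs}, the corresponding
summand is $T(C_G(y))$.
\end{proof}

We return to the notation of Section~\ref{sect:units} and put
\[
   f_j := T(K_j)/|K_j| \qquad (j = 0,\ldots,\ell-1).
\]
Lemma~\ref{lem:clifford}~(i) shows that
$1 = f_0 \geq f_1 \geq \cdots \geq f_{\ell-1}$. The twist makes these numbers
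decay exponentially.

\begin{prop}\label{prop:decay}
For $d = 1,\ldots,\kappa$ we have $f_{2pd} \leq \frac32\,p^{-d}$.
\end{prop}

\begin{proof}
Put $j := 2pd$. Then $j \leq \ell/2$. Hence $y \mapsto 1+y$ induces an
$E_\kappa$-equivariant isomorphism from the additive group
$M := \pi^{\ell-j}R/\pi^\ell R$ onto $U_{\ell-j}/U_\ell$. In particular, the
latter group is abelian.

By \eqref{eq:image}, projection onto the second component maps $K_j$ onto
$E_d$. Its kernel $B = (U_{\ell-j} \cap \ker\phi)/U_\ell$ is abelian of order
$q^jp^{-d}$, and we regard it as a subgroup of $M$. An element
$(u,\alpha) \in H_{\ell-j}$ conjugates $y \in U_{\ell-j}$ to
$u\alpha(y)u^{-1}$, which equals $\alpha(y)$ modulo $U_\ell$. So it acts on
$B$ as $\alpha$. Since
\[
   (p-1)(j-2d+1) = (p-1)\bigl(2(p-1)d+1\bigr) \geq 2d+1,
\]
Lemma~\ref{lem:fix} gives $|C_B(\alpha)| \leq |C_M(\alpha)| \leq q^jp^{-2d-1}$
for $1 \neq \alpha \in E_d$. Now Lemma~\ref{lem:clifford}~(ii) yields
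\[
   T(K_j) \leq q^jp^{-d} + (p^d-1)\,q^jp^{-2d-1}
   \leq \Bigl(1+\frac1p\Bigr)p^{-d}q^j . \qedhere
\]
\end{proof}

\begin{prop}\label{prop:Pl}
For every $\ell \geq 1$, the group $P_\ell := \Irr(A) \rtimes H$ has order
$q^{2\ell-1}$, and $T(P_\ell) \leq 7p\,q^\ell$.
\end{prop}

\begin{proof}
The order is $|A|\,|H| = q^\ell q^{\ell-1}$. For $0 \leq j<\ell$, exactly
$(q-1)q^{\ell-1-j}$ elements of $A$ are represented by some $x$ with
$v(x) = j$. The only other element is $0$, and its stabilizer is
$H = K_{\ell-1}$. By Lemma~\ref{lem:clifford}~(iii) and
Proposition~\ref{prop:stab},
\begin{equation}\label{eq:sum}
   T(P_\ell) = q^{\ell-1}\Bigl(f_{\ell-1}+(q-1)\sum_{j=0}^{\ell-1}f_j\Bigr)
   \leq q^\ell\sum_{j=0}^{\ell-1}f_j .
\end{equation}
If $\kappa = 0$, the last sum is at most $\ell<4p$. Let $\kappa \geq 1$. We
have $\ell<4p(\kappa+1)$, so $\ell-2p\kappa<2p(\kappa+2)$. Using the
monotonicity of the $f_j$ and Proposition~\ref{prop:decay}, we get
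\begin{align*}
   \sum_{j=0}^{\ell-1}f_j
   &\leq 2p\sum_{d=0}^{\kappa-1}f_{2pd} + (\ell-2p\kappa)f_{2p\kappa} \\
   &\leq 2p\Bigl(1+\frac32\sum_{d=1}^{\kappa-1}2^{-d}
          +\frac32(\kappa+2)2^{-\kappa}\Bigr) \\
   &= 2p\Bigl(1+\frac32\bigl(1+\kappa2^{-\kappa}\bigr)\Bigr)
   \leq \frac{13}{2}\,p . \qedhere
\end{align*}
\end{proof}

It remains to fill in the orders between $|P_\ell|$ and $|P_{\ell+1}|$.

\begin{thm}\label{thm:main}
For every prime $p$ and every integer $n \geq 0$, there is a group $G$ of
order $p^n$ with $T(G) \leq 7p^{p+1}|G|^{1/2}$. Consequently,
\[
   p^{n/2} \leq h(p^n) \leq T(p^n) \leq 7p^{p+1}\cdot p^{n/2}.
\]
\end{thm}

\begin{proof}
If $n<p$, every group of order $p^n$ has total degree at most $p^n<p^p$.
Otherwise we write $n = p(2\ell-1)+i$ with $\ell \geq 1$ and $0 \leq i<2p$.
Then $p\ell = (n+p-i)/2$.

If $i \leq p$, let $G$ be the direct product of $P_\ell$ and an abelian group
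of order $p^i$. By Proposition~\ref{prop:Pl},
\[
   T(G) = p^i\,T(P_\ell) \leq 7p^{1+p\ell+i} = 7p^{1+(n+p+i)/2}
   \leq 7p^{p+1+n/2}.
\]
If $i>p$, then $p\ell<n/2$. Since $|P_{\ell+1}| = p^{p(2\ell+1)}>p^n$, we can
take for $G$ a quotient of $P_{\ell+1}$ of order $p^n$. Then
\[
   T(G) \leq T(P_{\ell+1}) \leq 7p^{1+p\ell+p} \leq 7p^{p+1+n/2}.
\]
Finally, $h(p^n) \geq p^{m+e} \geq p^{n/2}$, and $h(p^n) \leq T(p^n)$ holds by
Proposition~\ref{prop:formula}.
\end{proof}

In \cite[Section~6]{BHKS} the groups of total degree at most $100$ are
classified. For $p$-groups, we can now say how fast the largest order in such
a list grows.

\begin{cor}
Let $N$ be a positive integer. The largest order of a $p$-group with total
degree at most $N$ lies between $N^2/(49p^{2p+3})$ and $N^2$.
\end{cor}

\begin{proof}
The upper bound follows from $T(G)^2 \geq |G|$. The lower bound is trivial if
$N<7p^{p+1}$. Otherwise we apply Theorem~\ref{thm:main} to the largest $n$
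with $7p^{p+1+n/2} \leq N$.
\end{proof}

\begin{rem}
The twist is essential. If $\phi$ is replaced by the trivial homomorphism,
then $K_j$ is abelian for $j \leq \ell/2$. The equality in \eqref{eq:sum} then
shows that the total degree is at least $\frac12\ell(q-1)q^{\ell-1}$.

The degree $p$ of the division algebra is what makes $w_i^p$ central. This
allows $\phi$ to map the elementary abelian groups $U_{\ell-2pd}/U_\ell$ onto
the groups $E_d$.
\end{rem}

\begin{rem}\label{rem:open}
(i) The group $H$ acts trivially on $R/\pi R$, so $|Z(P_\ell)| \geq q$. Every
finite group satisfies $T(G)^2 \geq |G|\,|Z(G)|$ by \cite[Remark~4.7]{BHKS}.
Together with Proposition~\ref{prop:Pl} this gives
\[
   p^{p/2} \leq \frac{T(P_\ell)}{|P_\ell|^{1/2}} \leq 7p\cdot p^{p/2}
   \qquad\text{for all } \ell .
\]
So our estimate for these groups is accurate within a factor $7p$, and a
substantially smaller constant in Theorem~\ref{thm:main} would require
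different groups.

(ii) Theorems~\ref{thm:lower} and~\ref{thm:main} do not decide whether
$T(p^n)/h(p^n)$ is bounded independently of $p$. Nor do they decide whether,
for fixed $p$, this ratio tends to $1$ as $n \to \infty$.
\end{rem}

\end{document}
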